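# A rank-one proof of the Howard–Manon–Millson theorem on triangulated polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howard, Manon and Millson identified the toric fibres of the Speyer–Sturmfels degenerations of $\mathrm{Gr}_2(\mathbb C^n)$, of its affine cone, and of the polygon spaces $M_r$ with spaces of Euclidean polygons modulo an explicit equivalence relation. This settled a conjecture of Foth and Hu. We give a short elementary proof. We write the homeomorphism in closed form and verify it by an induction whose step is the factorization of a rank-one matrix.

## 1. The theorem

Fix a trivalent tree $T$ with leaves $1,\dots,n$, where $n\ge3$, dual to a triangulation of a convex $n$-gon. Its *nodes* (trivalent vertices), leaf edges and inner edges correspond to the triangles, sides and diagonals. Every edge splits the leaves into two sets, written $A|B$.

### Polygons

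A *polygon* is a tuple $x\in(\mathbb R^3)^n$ with sum zero. It gives an edge $e$ with split $A|B$ the *length* $\ell_e=|\sum_{j\in B}x_j|$. The three lengths at a node are the side lengths of a possibly degenerate triangle.

Identify $\mathbb R^3$ with the traceless Hermitian $2\times2$ matrices, so that $x$ has eigenvalues $\pm|x|$. Conjugation gives the double cover $\mathrm{SU}(2)\to \mathrm{SO}(3)$. For $w=(\alpha,\beta)^{\mathsf T}\in\mathbb C^2$ put
$$h(w)=2ww^*-|w|^2I,\qquad Jw=(\bar\beta,-\bar\alpha)^{\mathsf T}.$$
The Hopf map $h:\mathbb C^2\to\mathbb R^3$ is surjective and equivariant, its fibres are the $S^1$-orbits, and $|h(w)|=|w|^2$. The group $\mathrm{SU}(2)$ acts simply transitively on each sphere $|w|=c>0$. The antilinear map $J$ commutes with $\mathrm{SU}(2)$, and
$$J^2=-1,\qquad h(Jw)=-h(w),\qquad \det(Jw,y)=w^*y .$$

A *framed polygon* is a tuple $u\in(\mathbb C^2)^n$ such that $(h(u_1),\dots,h(u_n))$ is a polygon. Let $P$ be the space of these. They are the "imploded spin-framed polygons" of [HMM]: a vector $x$ with spin frame $F\in\mathrm{SU}(2)$ corresponds to $\sqrt{|x|}\,F(1,0)^{\mathsf T}$. Rotating the $i$-th frame multiplies $u_i$ by a unit scalar.

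Given a polygon, delete from $T$ the inner edges of length zero. The sides in any one component sum to zero, because the other sides fall into branches behind deleted edges, and each such branch sums to zero. So the components can be rotated independently. Formally, choose $g_\tau\in\mathrm{SU}(2)$ for every node $\tau$, subject to
$$g_\sigma=g_\tau\quad\text{whenever $\sigma$ and $\tau$ are joined by an edge of nonzero length,}\tag{1}$$
and apply to side $i$ the element at the node adjacent to leaf $i$. The result is again a polygon, called *$T$-congruent* to the first. The same definition applies to framed polygons. Write $\sim$ for both relations, and put
$$V=P/\!\sim,\qquad W=\Big\{u\in P:\sum|u_i|^2=1\Big\}\Big/(\sim,\ S^1),\qquad V_r=\{\text{polygons with }|x_i|=r_i\}/\!\sim,$$
where $S^1$ acts by scalars. All three have the quotient topology.

### Toric fibres

Give the Plücker coordinate $Z_{ij}=-Z_{ji}$ a weight equal to the number of edges on the path from $i$ to $j$. Let $R$ be the quotient of $\mathbb C[Z_{ij}]$ by the ideal generated by the top-weight forms of all elements of the Plücker ideal.

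Besides its usual grading, $R$ has the $\mathbb Z^n$-grading $\deg Z_{ij}=\varepsilon_i+\varepsilon_j$. The toric fibres of the affine cone, of the Grassmannian, and of $M_r$ (for $0\ne r\in\mathbb Z_{\ge0}^n$) are
$$\operatorname{Spec}R,\qquad \operatorname{Proj}R,\qquad (M_r)_0=\operatorname{Proj}\bigoplus_{N\ge0}R_{Nr}.$$
We always mean complex points with the classical topology. The torus acting on them has one factor $\mathbb C^*$ for each edge $e$. This factor scales those $Z_{ij}$ whose path contains $e$.

**Theorem** ([HMM, Theorems 1.4, 1.6, 1.10, 1.11]). *For every $T$ and $r$:*

**(a)** *$V$ is homeomorphic to $\operatorname{Spec}R$.*

**(b)** *$W$ is homeomorphic to $\operatorname{Proj}R$.*

**(c)** *$V_r$ is homeomorphic to $(M_r)_0$.*

**(d)** *Under these homeomorphisms, rotating the frame of a side, or bending along a diagonal, is the action of the unit circle of the corresponding edge $e$. This action is the Hamiltonian flow of $\ell_e$.*

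### Previous work and what is new

The degenerations are due to Speyer and Sturmfels [SS], and bending flows to Kapovich–Millson [KM] and Klyachko [Kl]. Kamiyama and Yoshida [KY] introduced $V_r$ for the fan triangulation, and Foth and Hu [FH] conjectured (c).

The proof in [HMM] constructs an intermediate space by symplectic implosion and reduction. It identifies this space with $V$ by extending and normalizing frames along the diagonals. It identifies it with $\operatorname{Spec}R$ through Kempe graphs, three isomorphic semigroups, and theorems comparing symplectic and GIT quotients.

Later work put the result in a wider setting. Nohara and Ueda [NU] degenerate the bending systems using gradient-Hamiltonian flows. Hilgert, Manon and Martens [HiMM] recover the systems of [HMM] from a general theory of symplectic contraction, which again uses implosion and the comparison of quotients; see also Lane [La].

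What is new here is the closed formula (2) for the homeomorphism, and the proof it allows. We view the toric fibre as the set of skew matrices in which the block belonging to each edge has rank at most one. The formula is normalized so that **the squared norm of each block is the length of its edge**. Choosing a frame on a diagonal then corresponds exactly to factoring a rank-one block into two vectors of equal norm. Both choices are unique up to one phase.

Parts (a) and (b) then need no intermediate space, implosion, semigroups or comparison of quotients. Part (c) needs only a torus case of the Kempf–Ness theorem [KN], which we prove. We use no result of [HMM]. From algebraic geometry we use only the Nullstellensatz, basic facts on dimension and $\operatorname{Proj}$, and the fact that passing to an initial ideal preserves the Hilbert function.

The use of the Hopf map comes from Hausmann and Knutson [HK]. Cutting along diagonals and the flip $J$ come from [HMM]. The gluing of matrices below is a normalized toric fibre product in the sense of Sullivant [Su]. On squared moduli it is the classical formula recovering a rank-one table from its margins; compare [AKK].

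## 2. Gluing rank-one blocks

For a skew-symmetric complex matrix $z$ and an edge $e$ with split $A|B$, let $z_e=(z_{ij})_{i\in A,\,j\in B}$. Its rank and its Frobenius norm $\|z_e\|$ do not depend on the order of $A$ and $B$. For the edge at leaf $i$, the number $\|z_e\|$ is the norm of row $i$. Put
$$X=X_T=\{z \text{ skew-symmetric}:\ \operatorname{rank}z_e\le1\text{ for every edge }e\}.$$

Fix an inner edge $e$ with split $A|B$. Cutting it gives two smaller trivalent trees: $T'$ with leaves $A\cup\{*\}$, and $T''$ with leaves $\{*\}\cup B$. For skew matrices $z'$ and $z''$ indexed by these sets, write
$$a=(z'_{i*})_{i\in A},\qquad b=(z''_{*j})_{j\in B}.$$
When $|a|=|b|$, let $z'\#z''$ be the skew matrix that agrees with $z'$ on $A\times A$, agrees with $z''$ on $B\times B$, and has $A\times B$ block $ab^{\mathsf T}/|a|$. This block is taken to be zero if $a=b=0$.

**Lemma 1.**

1. *Every skew matrix $z$ with $\operatorname{rank}z_e\le1$ has the form $z'\#z''$. The pair $(z',z'')$ is unique up to $(a,b)\mapsto(ta,\bar tb)$ with $|t|=1$.*
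2. *If $z=z'\#z''$, then every edge of $T'$ or $T''$ has a block of the same rank and norm in $z$ as in $z'$ or $z''$. In particular, $z\in X_T$ if and only if $z'\in X_{T'}$ and $z''\in X_{T''}$.*

*Proof.* A rank-one matrix of norm $c$ is $ab^{\mathsf T}/c$ with $|a|=|b|=c$, uniquely up to the stated phase. A zero block forces $a=b=0$. This proves the first part.

An edge of $T'$ has a set $C\subseteq A$ as one side of its split. Let $M$ be the $C\times(A\setminus C)$ submatrix of $z$. The blocks of this edge in $z'$ and $z$ are
$$(\,M\mid a_C\,)\qquad\text{and}\qquad(\,M\mid a_Cb^{\mathsf T}/|b|\,).$$
They have the same column space and the same norm, also when $a=b=0$. The case of $T''$ is symmetric. ∎

The next lemma follows from [SS, §4]. We include a direct proof.

**Lemma 2.** *As a set of skew matrices, $\operatorname{Spec}R=X$.*

*Proof.* Let $i,j\in A$ and $k,l\in B$ be distinct leaves, where $A|B$ is the split of an edge. In the Plücker relation
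$$Z_{ij}Z_{kl}-(Z_{ik}Z_{jl}-Z_{il}Z_{jk}),$$
the two terms in parentheses have equal weight. It exceeds the weight of the first term by twice the distance between the disjoint paths $ij$ and $kl$. So all $2\times2$ minors of all blocks vanish in $R$, and $\operatorname{Spec}R$ is a closed subset of $X$.

By invariance of the Hilbert function, $\dim\operatorname{Spec}R=2n-3$. It therefore suffices to show that $X$ is irreducible of dimension at most $2n-3$. For $n=3$ we have $X=\mathbb C^3$.

For $n>3$, glue arbitrary pairs $(z',z'')$ using the block $ab^{\mathsf T}$. The column spaces in the proof of Lemma 1 can only shrink, so this is a polynomial map $X_{T'}\times X_{T''}\to X$. It is onto, by Lemma 1 and a rescaling of $a$. It is invariant under $(a,b)\mapsto(ta,t^{-1}b)$ for $t\in\mathbb C^*$, so its generic fibre has positive dimension. The two trees have $n+2$ leaves in total. By induction, $X$ is irreducible of dimension at most $2(n+2)-6-1=2n-3$. ∎

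## 3. The homeomorphism

For $d=h(w)\ne0$ put
$$Q(d)=\frac{ww^*}{|w|}=\frac{d+|d|I}{2\sqrt{|d|}},\qquad\text{and put } Q(0)=0 .$$
The matrix $Q(d)$ depends continuously and equivariantly on $d$, and has operator norm $\sqrt{|d|}$.

Let $u\in P$ and $i\ne j$. The path from $i$ to $j$ passes through $k+1$ triangles and crosses $k$ diagonals, for some $k\ge0$. Let $s_0,\dots,s_k$ be the semiperimeters of these triangles, in order. Let $d_m$ be the $m$-th diagonal vector, that is, the sum of $h(u_l)$ over the leaves $l$ on the same side of that diagonal as $j$. Define
$$\boxed{\ \Phi(u)_{ij}=\frac{\det\big(u_i,\ Q(d_1)\cdots Q(d_k)\,u_j\big)}{\sqrt{s_0s_1\cdots s_k}}\ }\tag{2}$$
We set this entry to zero if some $s_m=0$, and we set $\Phi(u)_{ii}=0$.

The map $\Phi$ is continuous. This is clear where all $s_m>0$. Let $\ell_0,\dots,\ell_{k+1}$ be the lengths of the edges on the path. The triangle inequality gives $\ell_m,\ell_{m+1}\le s_m$, so at such points
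$$|\Phi(u)_{ij}|^2\le\frac{\ell_0\cdots\ell_{k+1}}{s_0\cdots s_k}\le\ell_m\le s_m\qquad(0\le m\le k).$$
This gives continuity at the remaining points.

It is also immediate from (2) that, for $g\in\mathrm{SU}(2)$ and $t_i\in S^1$,
$$\Phi(gu)=\Phi(u),\qquad \Phi(t_1u_1,\dots,t_nu_n)_{ij}=t_it_j\,\Phi(u)_{ij}.\tag{3}$$

**Proposition 3.** *The image of $\Phi$ is $X$, its fibres are the $T$-congruence classes, and $\|\Phi(u)_e\|^2=\ell_e$ for every edge $e$.*

*Proof.* We use induction on $n$.

*Triangles.* Let $n=3$, so that $X=\bigwedge^2\mathbb C^3$ and the congruence classes are the $\mathrm{SU}(2)$-orbits. Let $U$ be the matrix with columns $u_i$, and let $s=\frac12\sum|u_i|^2$. The condition $\sum h(u_i)=0$ says that $UU^*=sI$. That is, the rows of $U$ are $\sqrt s\,p$ and $\sqrt s\,q$ with $p,q$ orthonormal. Then
$$\Phi(u)=\sqrt s\;p\wedge q .$$
Every nonzero element of $\bigwedge^2\mathbb C^3$ has this form, and it determines $s$, and $(p,q)$ up to $\mathrm{SU}(2)$. Only $u=0$ maps to $0$. Row $i$ of $\Phi(u)$ is $\sqrt s\,(p_iq-q_ip)$, whose squared norm is $s(|p_i|^2+|q_i|^2)=|u_i|^2$.

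*Cutting.* Let $n>3$, and cut $T$ at an inner edge $e$ as in §2. Call $w\in\mathbb C^2$ a *cut* of $u\in P$ if $h(w)=\sum_{j\in B}h(u_j)$. A cut exists and is unique up to a phase. It gives framed polygons
$$u'=(u_A,w),\qquad u''=(Jw,u_B)$$
for $T'$ and $T''$. Together they have the same triangles as $u$, and the same diagonal vectors apart from $e$. By induction, $z'=\Phi(u')\in X_{T'}$ and $z''=\Phi(u'')\in X_{T''}$, with $|a|=|w|=|b|$. We claim that
$$\Phi(u)=\Phi(u')\,\#\,\Phi(u'').\tag{4}$$

On $A\times A$ and $B\times B$ the formulas coincide. If $w=0$, all other entries vanish on both sides. Suppose $w\ne0$, $i\in A$ and $j\in B$. The product of matrices in (2) has the form $L\,(ww^*/|w|)\,L'$, and
$$\det(u_i,\,Lww^*L'u_j)=\det(u_i,Lw)\,\det(Jw,L'u_j).$$
Hence $\Phi(u)_{ij}=a_ib_j/|w|$. Now exchange the roles of $A$ and $B$, using the cut $Jw$. Since $J^2=-1$, the two halves are $u''$ and $(u_A,-w)$. The same computation and (3) give $\Phi(u)_{ji}=z''_{j*}(-z'_{*i})/|w|=-a_ib_j/|w|$. This proves (4).

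By (4), Lemma 1 and induction, $\Phi(u)\in X$ and all its blocks have the stated norms.

*Surjectivity.* Let $z\in X$. By Lemma 1 and induction,
$$z=\Phi(u_A,w)\,\#\,\Phi(w_1,u_B),\qquad\text{with } |w|=|a|=|b|=|w_1|.$$
Rotate the second polygon by an element of $\mathrm{SU}(2)$ so that $w_1=Jw$. Then $u=(u_A,u_B)$ is a framed polygon with cut $w$, and $\Phi(u)=z$ by (4).

*Fibres.* Let $u,v\in P$, and fix a cut $w$ of $u$. By (3), multiplying a cut by $t\in S^1$ changes $(a,b)$ to $(ta,\bar tb)$. This is exactly the ambiguity in Lemma 1. So $\Phi(u)=\Phi(v)$ if and only if $v$ has a cut for which $\Phi(u')=\Phi(v')$ and $\Phi(u'')=\Phi(v'')$. By induction, this means:
$$v\text{ has a cut }\tilde w\text{ for which }u'\sim v'\text{ and }u''\sim v''.\tag{5}$$

It remains to see that (5) is equivalent to $u\sim v$. Let $\sigma$ and $\tau$ be the ends of $e$. Since $\mathrm{SU}(2)$ acts freely on nonzero vectors, condition (1) at $e$ says exactly that $g_\sigma w=g_\tau w$.

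If (5) holds, the elements giving the two congruences satisfy $g_\sigma w=\tilde w=g_\tau w$, because $J$ commutes with $\mathrm{SU}(2)$. So together they give $u\sim v$. Conversely, suppose a family $g$ gives $u\sim v$, and put $\tilde w=g_\sigma w=g_\tau w$. The restrictions of $g$ to $T'$ and $T''$ carry $u'$ and $u''$ to the framed polygons $(v_A,\tilde w)$ and $(J\tilde w,v_B)$. This is (5). ∎

**Proof of (a) and (b).** Write $\|z\|^2=\sum_{i<j}|z_{ij}|^2$. Summing the squared row norms gives
$$\|\Phi(u)\|^2=\tfrac12\sum|u_i|^2.$$
So the continuous surjection $\Phi:P\to X$ is proper, hence closed, hence a quotient map. By Proposition 3 and Lemma 2 it induces a homeomorphism $V\to X=\operatorname{Spec}R$.

Perimeter $1$ corresponds to $\|z\|^2=\frac12$. By (3), a scalar $t\in S^1$ acts on $X$ as the scalar $t^2$. Therefore
$$W\cong\{z\in X:\|z\|^2=\tfrac12\}/S^1=\operatorname{Proj}R.\qquad∎$$

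## 4. Fixed side lengths

Put $\rho_i(z)=\sum_j|z_{ij}|^2$ and $X_r=\{z\in X:\rho(z)=r\}$. Let $K=(S^1)^n$ act by $z_{ij}\mapsto t_it_jz_{ij}$.

The compact set $\Phi^{-1}(X_r)=\{u\in P:|u_i|^2=r_i\}$ maps onto $V_r$ through $h$, and onto $X_r/K$ through $\Phi$. Both maps are quotient maps. Both identify $u$ with $v$ exactly when $v\sim tu$ for some $t\in K$. Hence
$$V_r\cong X_r/K,$$
even for real $r$. Part (c) now follows from the next lemma, a case of the Kempf–Ness theorem.

**Lemma 4.** *For $0\ne r\in\mathbb Z^n_{\ge0}$, evaluation gives a homeomorphism $X_r/K\to(M_r)_0$.*

*Proof.* Let $S=\bigoplus_N R_{Nr}$. Say that a monomial $Z^\alpha$ has *level* $N$ if its degree is $Nr$. A point of $\operatorname{Proj}S$ is a $\mathbb C$-algebra homomorphism $S\to\mathbb C$ that is nonzero on some monomial of positive level, up to multiplication by $\lambda^N$ in level $N$, where $\lambda\in\mathbb C^*$.

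Every such homomorphism is evaluation at a point of $X$. Indeed, $S$ is a direct summand of $R$ as an $S$-module, so the kernel generates a proper ideal of $R$, and the Nullstellensatz applies. Thus evaluation is a continuous $K$-invariant surjection $\pi$ onto $(M_r)_0$, defined at those $z\in X$ where some monomial of positive level is nonzero.

If $z\in X_r$, the numbers $|z_{ij}|^2$ solve the rational linear system $\sum_j\alpha_{ij}=r_i$ in the unknowns $\alpha_{ij}=\alpha_{ji}$. So this system has a nonnegative rational solution with the same support. Clearing denominators, we find:
$$\text{some monomial $Z^\gamma$ of positive level has exactly the support of $z$.}\tag{6}$$
In particular, $\pi$ is defined on $X_r$. Since $X_r/K$ is compact and $(M_r)_0$ is Hausdorff, it suffices to prove that the induced map is bijective.

*Surjectivity.* Let $\pi(z)$ be defined. Consider the closed set of points of $X$ at which every element of $S$ has the same value as at $z$. Let $y$ be a point of least norm in it; then $y\neq0$. The set is invariant under $y_{ij}\mapsto\exp(\xi_i+\xi_j)y_{ij}$ for $\xi\in\mathbb R^n$ with $\xi\cdot r=0$. Differentiating $\|y\|^2$ gives $\xi\cdot\rho(y)=0$ for all such $\xi$. So $\rho(y)=cr$ with $c>0$. Then $y/\sqrt c$ lies in $X_r$ and maps to $\pi(z)$.

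*Injectivity.* Let $y,z\in X_r$ with $\pi(y)=\pi(z)$. By (6) they have the same support $G$, a set of pairs $i<j$. Put $c_{ij}=y_{ij}/z_{ij}$ on $G$. If $\beta\in\mathbb Z^G$ has degree zero, then for large $k$ the monomials $Z^{k\gamma}$ and $Z^{k\gamma+\beta}$ have the same level. Hence $c^\beta=1$.

So the character $\beta\mapsto c^\beta$ factors through the image of the degree map $\mathbb Z^G\to\mathbb Z^n$. It extends to $\mathbb Z^n$, because $\mathbb C^*$ is divisible. This means that $y_{ij}=t_it_jz_{ij}$ for some $t\in(\mathbb C^*)^n$. With $\xi_i=\log|t_i|$,
$$0=\xi\cdot\big(\rho(y)-\rho(z)\big)=\sum_{ij\in G}(\xi_i+\xi_j)\big(\exp(2\xi_i+2\xi_j)-1\big)|z_{ij}|^2 .$$
Every term is nonnegative, so $|t_it_j|=1$ on $G$. We may therefore replace each $t_i$ by $t_i/|t_i|$, which gives $y\in Kz$. ∎

This completes the proof of the three homeomorphism statements.

## 5. The torus action

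We now prove (d).

**Frame rotations and bending.** By (3), rotating the $i$-th frame is the action of the circle of the $i$-th leaf edge.

Let $e$ be an inner edge, let $w\ne0$ be a cut of $u$, and let $t\in S^1$. The element $g\in\mathrm{SU}(2)$ with $gw=tw$ covers a rotation about the diagonal $h(w)$. *Bending* replaces $(u_A,u_B)$ by $(u_A,gu_B)$. The bent polygon still has the cut $w$, and its halves are $u'$ and
$$(Jw,gu_B)=g\,(tJw,u_B).$$
By (3) and (4), bending multiplies the block of $e$ by $t$ and fixes the entries in $A\times A$ and $B\times B$. This is the action of the circle of $e$.

If $w=0$, bending is defined to be trivial, and the circle also acts trivially because the block is zero. The identification descends to $W$ and $V_r$, since the circles commute and $\pi$ is equivariant.

**The symplectic form.** For a smooth path $x$ in a Hermitian vector space, put $\theta(x)=\operatorname{Im}(x^*\dot x)$. For skew matrices we use the coordinates $z_{ij}$ with $i<j$. This defines a one-form, and $d\theta$ is the standard symplectic form. It is normalized so that rotating a set of coordinates by a common phase has the sum of their squared moduli as Hamiltonian.

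**Proposition 5.** *Along a smooth path in $P$ on which each length is identically zero or nowhere zero, $\Phi(u)$ is smooth and $\theta(\Phi(u))=\theta(u)$.*

*Proof.* Smoothness is clear from (2). For a nonzero triangle,
$$\theta(\sqrt s\,p\wedge q)=s\,\theta(p)+s\,\theta(q)=\theta(u).$$
For $n>3$, choose the cut $w$ smoothly along the path. Since $|a|=|b|$, we have $\theta(ab^{\mathsf T}/|a|)=\theta(a)+\theta(b)$, and so $\theta(z'\#z'')=\theta(z')+\theta(z'')$. By induction this equals $\theta(u)+\theta(w)+\theta(Jw)$. Finally, $\theta(Jw)=-\theta(w)$. ∎

**The Hamiltonians.** On the vector space of skew matrices, the circle of $e$ is the Hamiltonian flow of $\|z_e\|^2$. By Proposition 3, this function pulls back to $\ell_e$.

The stratified formulation in [HMM] follows too. Applying Lemma 1 at every inner edge presents $X$ as the set of tuples
$$(z^\tau)\in\big(\textstyle\bigwedge^2\mathbb C^3\big)^{n-2}$$
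whose row norms match across each inner edge, modulo one antidiagonal circle for each inner edge. By the triangle cases of Propositions 3 and 5, each factor is the symplectic space of framed triangles modulo $\mathrm{SU}(2)$. So this is the symplectic quotient from which [HMM] takes its stratified structure, up to a constant normalization.

The circle of $e$ lifts to the linear action that rotates one row and column of one $z^\tau$. Its Hamiltonian is the squared norm of that row, which is $\ell_e$. This function is invariant under all the circles. It therefore generates the same action on every stratum of the quotient $V$ and of its further reductions $W$ and $V_r$. This proves (d). ∎
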